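\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\Is}{I^{\sharp}}
\newcommand{\ssharp}{s^{\sharp}}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}^{2}}

\title{Gauge theory and the genus bound in indefinite four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a compact, connected, oriented smooth 4-manifold with boundary $S^3$, and let $\Sigma\subset X$ be a properly embedded, connected, oriented surface bounded by a knot $K$. We call $\Sigma$ \emph{inessential} if it can be pushed into $S^3$ by a homotopy fixing $K$. In \cite{KM}, Kronheimer and Mrowka extracted a concordance invariant $\ssharp(K)\in\Z$ from singular instanton homology. They proved that
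\begin{equation}\label{eq:bound}
   2g(\Sigma)\ge \ssharp(K)
\end{equation}
for all inessential $\Sigma$, provided that $X$ is negative definite and $b_1(X)=0$. Their paper also identified $\ssharp$ with Rasmussen's invariant. That identification fails for the trefoil \cite{Gong} and was withdrawn in a corrigendum, which leaves \eqref{eq:bound} as the main theorem. Let us say that $X$ \emph{satisfies the genus bound} if \eqref{eq:bound} holds for every inessential surface in $X$.

Our aim is to find out how far the hypothesis on $X$ can be relaxed. The answer depends on the fundamental group. When this group is infinite, the bound extends to a large class of indefinite manifolds.

\begin{theorem}\label{thm:symp}
Let $Z$ be a closed symplectic 4-manifold and let $X$ be the complement of an open ball in $Z$. Suppose that $Z$ has an infinite regular covering, with residually finite deck group, which contains a closed surface of positive self-intersection. Then $X$ satisfies the genus bound. The hypothesis holds whenever $b_1(Z)>0$ and $\chi(Z)+\sigma(Z)>0$.
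\end{theorem}

When $X$ is simply connected, the inessential surfaces are the null-homologous ones, and we can give a complete answer.

\begin{theorem}\label{thm:sc}
A simply connected $X$ satisfies the genus bound if and only if $b_2^+(X)=0$. If $b_2^+(X)>0$, then $\ssharp(K)-2g(\Sigma)$ is unbounded above on inessential surfaces. If moreover $X$ has a handle decomposition without 1-handles, it is unbounded on inessential disks.
\end{theorem}

Among complex surfaces of general type, for example, the bound holds for every irregular one and fails for every simply connected one. The $K3$ surface contains null-homologous disks whose boundaries have arbitrarily large $\ssharp$.

Theorem~\ref{thm:sc} is a case of a criterion that allows a second boundary component. A 4-manifold with connected boundary $Y$ has Donaldson polynomials with values in the framed instanton homology $\Is(Y)$. We call the manifold \emph{null} if these vanish for every bundle.

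\begin{theorem}\label{thm:null}
Let $X$ be a compact, simply connected 4-manifold whose boundary is a rational homology sphere, and let $B$ be a ball in its interior. Consider null-homologous surfaces $\Sigma\subset X\setminus \operatorname{int}B$ bounded by knots $K$ in $S^3=-\partial B$.
\begin{enumerate}
\item If $X$ is not null, they all satisfy \eqref{eq:bound}.
\item If $X$ is null, then $\ssharp(K)-2g(\Sigma)$ is unbounded above. If $X$ also has a handle decomposition without 1-handles, it is unbounded on disks.
\end{enumerate}
\end{theorem}

For the Heegaard Floer invariant $\tau$, the bound in negative-definite manifolds is due to Ozsv\'ath and Szab\'o \cite{OS}. Hedden and Raoux \cite{HR} extended it to cobordisms that induce non-zero maps. The first part of Theorem~\ref{thm:null} is an instanton counterpart of their extension, proved by the homotopy argument of \cite{KM}. Theorem~\ref{thm:symp} needs a further ingredient, the nilpotence of the point class.

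For closed indefinite manifolds the closest earlier work is that of Manolescu, Marengon and Piccirillo \cite{MMP}. They prove an inequality for $\nu^+$, which has content only in non-zero homology classes, and they obstruct null-homologous disks using Bauer--Furuta invariants when $b_2^+\equiv3 \pmod 4$. They also use finite covers to treat disks in $T^4$. The idea of probing a handlebody by cables of its attaching link comes from skein lasagna theory \cite{MN,RW}. The way we combine the blow-up formula with the surgery triangle is modelled on Baldwin and Sivek \cite{BS}.

We do not decide the case of a non-trivial finite fundamental group, nor whether disks suffice when 1-handles are present. We make no claim about Rasmussen's invariant.

\section{The instanton invariants}

\subsection{Conventions and standard results}

Floer groups have complex coefficients, and cobordism maps are taken up to an overall sign. A \emph{bundle} is a $U(2)$ bundle, named by its first Chern class $w$; only $w$ mod $2$ matters, and we usually omit it from the notation. A bundle on a closed connected 3-manifold $Y$ is \emph{admissible} if $w$ is odd on some oriented surface. There is then a Floer group $I(Y)$, relatively graded mod $8$, on which the class of a point acts as an operator $\mu$ of degree $4$ with eigenvalues $\pm2$. We write $I_+(Y)$ for the generalized $2$-eigenspace.

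For any bundle on $Y$ we put $\Is(Y)=I_+(Y\#T^3)$, using an admissible bundle on $T^3$. Excision identifies this with the group defined using a Hopf link in \cite{KM}, compatibly with cobordism maps \cite[section 5]{KM-unknot}.

For a cobordism $W$ with a bundle, and $h\in H_2(W;\C)$, let $\Is(W;h^d)$ be the cobordism map cut down by $\mu(h)^d$. Form the series
\[
   \cD_W(h)=e^{-h\cdot h/2}\sum_{d\ge 0}\Is(W;h^d)/d!\,.
\]
For a composite cobordism,
\begin{equation}\label{eq:comp}
   \cD_{W_1\cup W_2}(h_1+h_2)=\cD_{W_2}(h_2)\,\cD_{W_1}(h_1).
\end{equation}
A 4-manifold $M$ with connected boundary is regarded as a cobordism from $S^3$. Thus $M$ is null when $\cD_M=0$ for every bundle. We use four known results.

\begin{itemize}
\item[(P1)] \emph{Products} \cite{KM-unknot,Scaduto}. There is an isomorphism $\Is(Y_1\#Y_2)\cong\Is(Y_1)\otimes\Is(Y_2)$, natural for cobordisms of either factor.

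\item[(P2)] \emph{Surgery} \cite{Scaduto}. A framed knot $\gamma\subset Y$ gives a triangle of 2-handle cobordisms
\[
   Y_1\xrightarrow{\,G\,}Y\xrightarrow{\,F\,}Y_0\longrightarrow Y_1 .
\]
Here $G$ is a $(-1)$-framed handle on a parallel copy of $\gamma$. For any bundle on $F$ there are bundles on the other two cobordisms making the triangle exact on $\Is$, and $w$ is then odd on the $(-1)$-sphere in $G\cup F$. The triangle is also exact on $I$, if $w$ is odd on a surface disjoint from $\gamma$.

\item[(P3)] \emph{Basic classes} \cite[Theorem 1.16]{BS}. If $b_1(W)=0$, then $\cD_W$ is a finite sum $\sum a_\kappa e^{\kappa}$ over homomorphisms $\kappa:H_2(W;\Z)\to\Z$ satisfying $\kappa(\alpha)\equiv\alpha\cdot\alpha \pmod 2$. We call $a_\kappa$ the \emph{component} at $\kappa$, and we call $\kappa$ \emph{basic} if $a_\kappa\neq0$. A blow-up with exceptional class $e$ multiplies $\cD_W$ by $\cosh(e\cdot h)$ if $w\cdot e$ is even, and by $\pm\sinh(e\cdot h)$ if it is odd. By (P1), this last statement holds for any $b_1$.

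\item[(P4)] \emph{The point class.} For an admissible bundle, the 1-handle joining $Y$ to $T^3$ induces a map $\iota:I(Y)\to\Is(Y)$ whose kernel is $(\mu-2)I(Y)$. This is part of Fukaya's connected sum theorem; see \cite[section 7.4]{Don-book} and \cite[section 9]{Scaduto}. Further, there are integers $n(g)$ such that $(\mu-2)^{n(g)}=0$ on $I_+(Y)$ whenever $w$ is odd on a connected surface of genus $g\ge1$ in $Y$ \cite[Theorem 9]{Froyshov}.
\end{itemize}

By \eqref{eq:comp}, a basic class restricts to a basic class on any codimension-zero submanifold that has $b_1=0$ and is bounded by a rational homology sphere. We identify homology classes with linear forms by the intersection pairing.

\subsection{Singular surfaces and $\ssharp$}

An oriented surface $S$ in a cobordism $W$ gives a map $\psi(W,S)$, which counts instantons singular along $S$, weighted by powers of a variable $u$ \cite{KM-singular,KM}. We expand at $u=1$ in a variable $\lambda$ with $\lambda^2=u^{-1}(u-1)^2$, and work over $\Ring=\C[[\lambda]]$. (Changing the sign of $u$ exchanges the roles of the two eigenvalues of $\mu$. We fix the sign so that the eigenvalue $2$ gives the theory of \cite{KM}.)

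These maps are defined on $\Is$, and on $I$ if the ends are admissible. They can be cut down by the classes $\mu(h)$, and distinct closed components of $S$ may be given distinct variables. Property (P1) persists when one factor contains a knot, because the excision takes place away from the knot. We need two facts about closed surfaces in cobordisms whose ends contain no knots.

\begin{itemize}
\item[(S1)] If a component of $S$ is changed to another embedded surface by a homotopy avoiding the other components, the map is multiplied by a unit in the variable of that component.
\item[(S2)] On $\Is$, adding an unknotted surface of odd genus $g$ in a ball multiplies the map by a unit times $\lambda^{g-1}$.
\end{itemize}

For (S1), a generic homotopy consists of twist moves, finger moves and their inverses. Each positive double point created contributes a factor $1-u^2$, and negative ones contribute nothing; see \cite{Obstruction} and \cite[Proposition 3.1]{KM}. The modules here are free, so these factors cancel. Fact (S2) follows from the formula for a genus-one cobordism in \cite[section 4.1]{KM}.

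Let $F\subset B^4$ be a connected surface bounded by $K$. Write $m(F)$ for the exponent of the largest power of $\lambda$ dividing $\psi(B^4,F)$ modulo torsion. The definition of \cite{KM} amounts to
\begin{equation}\label{eq:def}
   \ssharp(K)=2g(F)-m(F)-m(F\#T^2).
\end{equation}
The mirror image $\bar K$ has $\ssharp(\bar K)=-\ssharp(K)$. By \cite[Theorem 1.1]{DISST} there is a slice-torus invariant $\tilde s$, normalized to bound the slice genus, with $|\ssharp-2\tilde s|\le1$. Like every such invariant, it satisfies
\begin{equation}\label{eq:benn}
   2\tilde s(K)\ge a-b+1
\end{equation}
when $K$ is the closure of a braid with $b$ strands and writhe $a$ \cite{Livingston}.

\section{Indefinite manifolds and covering spaces}

\subsection{Closing up the surface}

A \emph{violation} in a 4-manifold $V$ consists of an interior ball $B$, a connected surface $\Sigma\subset V\setminus\operatorname{int}B$ bounded by a knot $K\subset-\partial B$ with $\ssharp(K)>2g(\Sigma)$, and a smooth homotopy of $\Sigma$ into $B$ fixing $K$. Its \emph{support} is the union of $B$ and the track of the homotopy.

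Let $M$ be a regular neighborhood of $B\cup\Sigma$. It has the homotopy type of a closed surface that is null-homologous in $V$. So every bundle on $V$ is trivial on $M$, and every class in $H_2(V)$ can be represented away from $M$.

\begin{lemma}\label{lem:close}
There is a closed connected surface $S\subset M$ of odd genus $g$, null-homotopic in a neighborhood of the support, such that $\psi(M,S)\in\Is(\partial M)\otimes\Ring$ is divisible by $\lambda^{g}$.
\end{lemma}

\begin{proof}
As seen from $B$, the knot is $\bar K$. Choose $F\subset B$ bounding it, with $g'=g(F)+g(\Sigma)$ odd. By \eqref{eq:def},
\[
    m(F)+m(F\#T^2)=2g(F)+\ssharp(K)\ge 2g'+1 .
\]
So either $m(F)\ge g'$ or $m(F\#T^2)\ge g'+2$. Take $S=F\cup\Sigma$ in the first case, and $S=(F\#T^2)\cup(\Sigma\#T^2)$ in the second. The class $\psi(M,S)$ is the image of $\psi(B,S\cap B)$ under an $\Ring$-linear map to a free module, so it has the stated divisibility.
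\end{proof}

The next statement includes the first part of Theorem~\ref{thm:null}.

\begin{corollary}\label{cor:null}
A 4-manifold $V$ with connected boundary that contains a violation is null.
\end{corollary}

\begin{proof}
Fix a bundle and a monomial $h^d$, and represent $h$ away from $M$. The invariant of $(V,S)$ on $h^d$ is divisible by $\lambda^g$. By (S1) and (S2) it is a unit times $\lambda^{g-1}\Is(V;h^d)$. Hence $\Is(V;h^d)=0$.
\end{proof}

\subsection{Disjoint violations}

A single violation need not kill the unframed invariants. It does make them divisible by $\mu-2$, and this effect accumulates.

\begin{proposition}\label{prop:pack}
Let $V$ be a connected 4-manifold with connected boundary, and let $w$ be a bundle that is odd on a connected surface of genus $g_0\ge1$ in $\partial V$. Suppose that the relative invariant of $V$ in $I(\partial V)$ is non-zero on some monomial $z$ in the point class and classes from $H_2(V)$. Then $V$ does not contain $n(g_0)$ violations with disjoint supports.
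\end{proposition}

\begin{proof}
Put $Y_0=-\partial V$, and regard the invariant as a linear form $\phi$ on $I(Y_0)$. Since $\phi$ is homogeneous for the mod $8$ grading and $\mu$ has degree $4$, the form is non-zero on both generalized eigenspaces of $\mu$. In particular it is non-zero on $I_+(Y_0)$.

Suppose there are $n=n(g_0)$ such violations, and let $M_j$, $S_j$, $g_j$ be as in Lemma~\ref{lem:close}. Give $S_j$ its own variable $\lambda_j$. Let $\phi'$ be the coefficient of $\prod_j\lambda_j^{g_j-1}$ in the invariant of $(V,\bigcup S_j)$ on $z$. We compute $\phi'$ on $I_+(Y_0)$ in two ways.

First use (S1) to replace each $S_j$ by an unknotted surface in a ball, and move these balls into a collar of $Y_0$. This gives
\[
   \phi'=\phi\circ\Theta'_n\cdots\Theta'_1,
\]
where each $\Theta'_j$ is an operator on $I(Y_0)$ commuting with $\mu$. The corresponding operator on $\Is(Y_0)$ is a non-zero scalar, by (S2). The map $\iota$ intertwines the two, so by (P4) the operator $\Theta'_j$ acts as that scalar on $I(Y_0)/(\mu-2)I(Y_0)$. As $\mu-2$ is nilpotent on $I_+(Y_0)$, the operator $\Theta'_j$ is invertible there. Thus $\phi'$ is non-zero on $I_+(Y_0)$.

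Next join each $M_j$ to the boundary by an arc, and put $Y_j=Y_{j-1}\#\partial M_j$. This decomposes $V$ into the cobordisms $([0,1]\times Y_{j-1})\natural M_j$ and a final piece, in which we can represent $z$. So $\phi'$ factors through $\Theta_n\cdots\Theta_1$, where
\[
    \Theta_j:I(Y_{j-1})\to I(Y_j)
\]
is the coefficient of $\lambda_j^{g_j-1}$ in the map of the $j$th cobordism. The corresponding map on $\Is$ is zero, by (P1) and Lemma~\ref{lem:close}. Hence $\iota\Theta_j=0$, and the image of $\Theta_j$ lies in $(\mu-2)I(Y_j)$. These maps commute with $\mu$, so their composite carries $I_+(Y_0)$ into $(\mu-2)^nI_+(Y_n)$. This space is zero, because $Y_n$ still contains the surface of genus $g_0$. Thus $\phi'$ vanishes on $I_+(Y_0)$, a contradiction.
\end{proof}

\subsection{Symplectic manifolds}

Write $D^w_Z$ for the Donaldson invariant of a closed manifold with $b_2^+>1$, and $x$ for the point class. The following argument is Sivek's \cite{Sivek}. We recall it to make clear that it places no restriction on $b_1$.

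\begin{lemma}\label{lem:sivek}
A closed symplectic 4-manifold with $b_2^+>1$ has a blow-up $Z'$ with $D^w_{Z'}(f^ax^b)\ne0$ for some $w$, some $f\in H_2(Z')$ and some $a,b\ge0$.
\end{lemma}

\begin{proof}
By \cite{Don-pencil,Smith}, some blow-up $Z'$ is a Lefschetz fibration over $S^2$ with a section, with fiber $f$ of genus $g\ge2$, and with non-separating vanishing cycles. Take $w$ dual to the section. Write $Z'$ as two copies of $D^2\times f$ joined by 2-handle cobordisms, and restrict to the generalized $(2g-2,2)$-eigenspace of $(\mu(f),\mu)$.

Each 2-handle map is an isomorphism on this eigenspace. Indeed, in the third manifold of its surgery triangle the class $f$ has a representative of genus $g-1$, so the eigenspace there is zero \cite[section 7]{KM-sutures}. For $S^1\times f$ the eigenspace is a line, in which the invariant of $D^2\times f$ has a non-zero component \cite{Munoz}. So $D^w_{Z'}$ is non-zero on a polynomial in $f$ and $x$ that projects to this line.
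\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symp}]
In the covering $\tilde Z$ choose a connected surface $R$ with $R\cdot R\ge2$ and genus $g_0\ge1$. Suppose that $Z$ contains a violation. Since its homotopy ends in a ball, the violation lifts to $\tilde Z$. The deck group is infinite, so we can find $n(g_0)$ lifts and two translates of $R$, all mutually disjoint. By residual finiteness their union embeds in a finite cover $Z_1$ of $Z$. This cover is symplectic and has $b_2^+>1$.

Apply Lemma~\ref{lem:sivek} to $Z_1$, placing the blow-ups away from $R$ and the supports. For the resulting $w$ and $f$, choose $(a,b)$ with $a$ as small as possible. Now blow up $R\cdot R$ points of $R$, with exceptional classes $e_1,e_2,\dots$, so that the proper transform $R_0$ has square zero. Add $e_1$ to $w$ if necessary, to make $w\cdot R_0$ odd. Choose
\[
   h=f+c_1e_1+c_2e_2,\qquad c_1\neq0,\quad h\cdot R_0=0 .
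\]
By the blow-up formula \cite{FS-blowup}, the invariant of the new manifold on $e^{th}x^b$ is $D^w_{Z'}(e^{tf}x^b\beta)$, where $\beta\in\Q[x][[t]]$ has a non-zero constant as its lowest coefficient. This is non-zero, by the minimality of $a$.

The class $h$ can be represented in the complement $V$ of a neighborhood of $R_0$. So $V$ has a non-zero relative invariant in $I(S^1\times R_0)$. It also contains $n(g_0)$ disjoint violations, contrary to Proposition~\ref{prop:pack}.

For the last assertion, let $Y\subset Z$ be a connected non-separating hypersurface, and let $Z_n$ be the associated cyclic cover of degree $n$. Then $b_2^+(Z_n)\ge n(\chi(Z)+\sigma(Z))/2-1$, while the image of $H_2(Z_n\setminus Y)$ in $H_2(Z_n)$ has corank at most $b_1(Y)$. For large $n$, therefore, $Z_n\setminus Y$ carries a class of positive square. This manifold embeds in the infinite cyclic cover.
\end{proof}

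\section{Null manifolds and their handles}\label{sec:handles}

We turn to the second part of Theorem~\ref{thm:null}. In this section we show that, after suitable cabling, the framings in a null handlebody can be lowered without making its invariants non-zero.

\subsection{Spheres and cables}

Let $P_q$ be the disk bundle over $S^2$ with Euler number $-q<0$. Embed it in $\#^q\bCP$ with its zero section $S$ in the class $e_1+\dots+e_q$, and let $A_q$ be the complement. We write $a_j$ for the component of $P_q$ at the class with $\kappa(S)=j$.

\begin{lemma}\label{lem:lens}
For any bundle on $\#^q\bCP$, the series $\cD_{A_q}$ kills no non-zero element of $\Is(\partial P_q)$. Moreover $a_j=0$ for $|j|>q$, and $a_q=(-1)^{w\cdot S}a_{-q}$.
\end{lemma}

\begin{proof}
Let $b_\tau$ be the components of $A_q$, viewed as linear forms on $\Is(\partial P_q)$. By (P3), the number $b_\tau(a_j)$ is $\pm2^{-q}$ if $(j,\tau)$ is the restriction of a class $\pm e_1\pm\dots\pm e_q$, and is zero otherwise. Such a class is determined by $\tau$, except that the two classes with constant signs both have $\tau=0$. So suitable forms $b_\tau$ pair with $a_{2-q},a_{4-q},\dots,a_q$ by an invertible diagonal matrix.

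By (P2) and induction, $\Is(\partial P_q)$ has dimension at most $q$. The $b_\tau$ therefore span its dual, and the remaining assertions follow by evaluating them.
\end{proof}

Every bundle on $P_q$ or $\partial P_q$ extends over $\#^q\bCP$, so the lemma applies to all of them. It yields a version of the sphere relations of Fintushel and Stern \cite{FS-simple}.

\begin{lemma}\label{lem:sphere}
Let $W$ be a cobordism and $\Lambda\subset H_2(W;\Q)$ a subspace. Suppose that $b_1(W)=0$, or that $\Lambda$ is spanned by embedded spheres of negative square. Then $\cD_W|_\Lambda$ is a finite sum $\sum a_\kappa e^\kappa$. If $S\in\Lambda$ is an embedded sphere of square $-q<0$, then $a_\kappa=0$ unless $\kappa(S)\in\{-q,2-q,\dots,q\}$, and
\begin{equation}\label{eq:reflect}
    a_{\kappa}=(-1)^{w\cdot S}a_{\kappa+2S}\qquad\text{when }\kappa(S)=q .
\end{equation}
\end{lemma}

\begin{proof}
Write $W$ as $([0,1]\times Y)\natural P_q$ followed by a cobordism $W'$. For $h$ orthogonal to $S$, property (P1) gives
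\[
   \cD_W(h+tS)(y)=\sum_j e^{jt}\,\cD_{W'}(h)(y\otimes a_j),
\]
where $j=-q,2-q,\dots,q$. So $\cD_W$ is annihilated by $\prod_j(\partial_S-j)$. If such spheres span $\Lambda$, this forces $\cD_W|_\Lambda$ to be a finite sum of exponentials. The other assertions follow from the same formula and Lemma~\ref{lem:lens}.
\end{proof}

For a framed knot $\gamma\subset Y$, identify a neighborhood with $S^1\times D^2$. A \emph{copy} of $\gamma$ is a circle $S^1\times\{\mathrm{pt}\}$. Framings of curves in the neighborhood are measured by placing $S^1\times D^2$ in $S^3$ in the standard way. A \emph{block} of size $p$ on $\gamma$ is a set of $(-1)$-framed handles $c_1,\dots,c_p$ on $p$ copies of $\gamma$. It is a cobordism from $Y$ to $Y_{-1/p}$. Let $\gamma^{(p)}$ denote the $(p,-1)$-cable.

\begin{lemma}\label{lem:cable}
A block of size $p$ consists of a $(-p)$-framed handle on $\gamma^{(p)}$, in the class $c_1+\dots+c_p$, followed by a cobordism from $Y_{-1/p}\#\partial P_p$ to $Y_{-1/p}$. Every bundle on $Y_{-1/p}\#\partial P_p$ extends over the second cobordism so that its series $\cD$ is injective.
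\end{lemma}

\begin{proof}
The first $p-1$ handles turn $S^1\times D^2$ into a solid torus with meridian of slope $-1/(p-1)$, and the last handle is attached along its core. The boundary curve of slope $-1/p$ is isotopic to that core. So we may attach the last handle along this curve, which is $\gamma^{(p)}$, with the torus framing $-p$. The coefficients of its class have sum $p$ and sum of squares $p$, so they all equal $1$.

Now attach this handle first. It splits off a summand $\partial P_p$, in which the other $p-1$ handles lie. What they do to this summand is independent of $(Y,\gamma)$, and the case of the unknot shows that they form a complement $A_p$. Apply Lemma~\ref{lem:lens} and (P1).
\end{proof}

\subsection{Balanced classes}

From now on $X$ is as in Theorem~\ref{thm:null}, and is null. Choose a handle decomposition with one 0-handle and no 4-handles. Let $N$ be the union of the 0- and 1-handles. Let $H$ be the union of $N$ and the 2-handles, attached along framed knots $\gamma_1,\dots,\gamma_n$. Let $S_1,\dots,S_k\subset\partial H$ be the attaching spheres of the 3-handles.

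Since $H_3(X)=0$ and $H_2(X)$ is free, we can slide the 2-handles so that
\begin{equation}\label{eq:delta}
   S_j\text{ runs algebraically $\delta_{jl}$ times over the $l$th 2-handle.}
\end{equation}
The cocores of the 3-handles are arcs in a simply connected 4-manifold, so they are unknotted. Thus $H$ is the boundary sum of $X$ and $k$ copies of $S^2\times D^2$, and the $S_j$ span the radical of its intersection form.

For $p_i\in\{0,1,2,\dots,\infty\}$, define $H(p_1,\dots,p_n)$ by attaching to $N$, for each $i$,
\begin{itemize}
\item a $(-2)$-framed handle $d_i$ on a copy of $\gamma_i$; and
\item a block of size $p_i$ on $\gamma_i$, or a single $0$-framed handle on $\gamma_i$ if $p_i=\infty$.
\end{itemize}
The handles $d_i$ make all these manifolds simply connected. The manifold $H(\infty,\dots,\infty)$ is the boundary sum of $H$ and copies of $P_2$, so it is null.

In the $i$th block, each difference $c_l-c_{l'}$ is a sphere of square $-2$, and each $c_l-d_i$ is a sphere of square $-3$. If $\kappa$ is basic, Lemma~\ref{lem:sphere} shows that the odd numbers $\kappa(c_l-d_i)$ take at most two values, differing by $2$. When both occur we call the handles \emph{high} and \emph{low} accordingly. By \eqref{eq:reflect}, we can interchange a high and a low handle in one block and obtain another basic class for the same bundle. We call $\kappa$ \emph{balanced} if, in each block, both kinds occur and their numbers differ by one.

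\begin{proposition}\label{prop:balanced}
There are odd integers $p_i\ge3$ such that $H(p_1,\dots,p_n)$ is bounded by a rational homology sphere and has no balanced basic class, for any bundle.
\end{proposition}

\begin{proof}
We show by induction on $i$ that, for suitable odd $p_1,\dots,p_i\ge3$, the manifold $H(p_1,\dots,p_i,\infty,\dots,\infty)$ has no balanced basic class, and that its boundary is a rational homology sphere if $i\ge k$. The case $i=0$ has been noted above. The inductive step takes two forms.

\medskip\noindent\emph{The case $i\le k$.}
Delete from $S_j$ the disks in which it crosses the 2-handles. This leaves a planar surface $S_j^\circ$ whose boundary circles are copies of the $\gamma_l$, positively or negatively oriented. Fix $r$ larger than the number of boundary circles of each $S_j^\circ$. Put
\[
   M=H(p_1,\dots,p_{i-1},0,\infty,\dots,\infty).
\]
Let $W$ be the cobordism from $\partial M$ which adds $2r$ new handles to each of the first $i-1$ blocks, and a block of size $2r+1$ on $\gamma_i$. We claim that $M\cup W$ has no balanced basic class.

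For $l>i$, the copies of $\gamma_l$ bound disjoint disks in $\partial M$; cap them off in this way. By \eqref{eq:delta}, a new handle $c$ in the $j$th block then closes up, with the help of $S_j^\circ$, to a class in $H_2(W)$ which we also call $c$. These classes are mutually orthogonal and have square $-1$. Their span $\Lambda$ satisfies $H_2(M\cup W)=H_2(M)\oplus\Lambda$. Capping the remaining circles of $S_j^\circ$ with the cores of \emph{distinct} new handles gives an embedded sphere, in a class $\sum\pm c$. These spheres and the differences within blocks span $\Lambda$, so Lemma~\ref{lem:sphere} applies to $(W,\Lambda)$.

Suppose that $\kappa$ is a balanced basic class. After interchanges, we may assume that $\kappa|_M$ is balanced and that each block has at least $r$ new handles of each kind. Let $y$ be the component of $M$ at $\kappa|_M$, and let $a$ be the component of $W$ at $\kappa|_\Lambda$. Then $a(y)\neq0$.

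On the $i$th block $\kappa$ takes two values $\nu\pm1$. Suppose $S_i^\circ$ has $q$ circles left to cap. Cap the positive ones with high handles and the negative ones with low handles. By \eqref{eq:delta}, $\kappa$ takes the value $\nu+q$ on the resulting sphere, whose square is $-q$. The opposite choice gives $\nu-q$. Hence $\nu=0$.

Let $F$ be the $0$-framed handle on $\gamma_i\subset\partial M$, and extend the bundle over it so that $w\cdot S_i$ is even. The inductive hypothesis gives $F(y)=0$. So $y$ is in the image of the map $G$ of (P2). The handle $c_0$ of $G$ is one more $(-1)$-framed handle on a copy of $\gamma_i$, and the discussion above applies to $G\cup W$ and $\Lambda\oplus\Z c_0$. The $(-1)$-sphere in $G\cup F$ is $c_0-S_i$, so $w\cdot c_0$ is odd.

The map $a\circ G$ is the sum of the components of $G\cup W$ at the extensions of $\kappa|_\Lambda$. Comparing $c_0$ with a high handle and a low handle, we see that only the extensions with $\kappa(c_0)=\pm1$ contribute. Call their components $a_\pm$. Cap one positive circle of $S_i^\circ$ on $\gamma_i$ with $c_0$, the other positive circles with high handles, and the negative circles with low handles. By \eqref{eq:delta}, the resulting sphere has the form
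\[
    S=c_0+\sum(c-c'),
\]
where each pair consists of a high and a low handle in one block. Starting from $a_+$, apply \eqref{eq:reflect} to $S$ and then to each sphere $c'-c$. The class changes by $2c_0$ in total, and we obtain
\[
    a_+=(-1)^{w\cdot c_0}a_-=-a_- .
\]
So $a\circ G=0$, contradicting $a(y)\ne0$. This proves the claim.

When $i=k$, the radical of the intersection form has been replaced by a sum of copies of $\langle-1\rangle$. The boundary is then a rational homology sphere.

\medskip\noindent\emph{The case $i>k$.}
Put $M_p=H(p_1,\dots,p_{i-1},p,\infty,\dots,\infty)$ and $Y_p=\partial M_p$. A $0$-framed handle $c$ on a copy of $\gamma_i$ gives a cobordism $F_p:Y_p\to Y_\infty$, and
\[
    M_p\cup F_p=M_\infty\#\,p\,\bCP,\qquad c_l=c+e_l .
\]
As $Y_\infty$ is a rational homology sphere, there is a class $f\in H_2(M_\infty;\Q)$ such that $f\cdot\alpha$ is the coefficient of $c$ in $\alpha$. In the blow-up, $H_2(M_p)$ is the orthogonal complement of
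\[
    f_p=f+e_1+\dots+e_p .
\]
For $p>f\cdot f$ this class has non-zero square. So $Y_p$ is a rational homology sphere and $f_p$ spans $H_2(F_p;\Q)$. We consider only such $p$.

Let $\cK_p\subset\Is(Y_p)$ consist of the elements killed by $\cD_{F_p}$ for every extension of the bundle. An element of $\cK_{p+1}$ has the form $G(y)$ with $y\in\Is(Y_p)$, by (P2). Since $G\cup F_{p+1}=F_p\#\bCP$ and $f_{p+1}=f_p+e_{p+1}$, we have
\[
   0=\cD_{F_{p+1}}(tf_{p+1})\,G(y)=\beta(t)\,\cD_{F_p}(tf_p)(y),
\]
where $\beta$ is $\cosh$ or $\pm\sinh$. The two extensions of the bundle over $c$ give the two extensions over $F_p$. So $y\in\cK_p$. It follows that $\dim\cK_p$ is bounded by a constant $d$, independent of $p$ and of the bundle.

Fix $p>d+|f\cdot f|$, and suppose that $M_{2p+1}$ has a balanced basic class. By interchanges we obtain basic classes $\kappa_0,\dots,\kappa_d$ such that $\kappa_j$ has exactly $j$ high handles among the first $p$ in the $i$th block. Let $y_j$ be the component of $M_p$ at $\kappa_j$, and let $b_j$ be the component at $\kappa_j$ of the remaining cobordism $Y_p\to Y_{2p+1}$. Then $b_j(y_j)\ne0$. The inductive hypothesis and the blow-up formula give $y_j\in\cK_p$.

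We claim that $b_j(y_{j'})=0$ for $j\neq j'$. Write $\kappa_{j'}-\kappa_j=2\sum n_le_l$, so that $\sum_{l\le p}n_l=\pm(j-j')$. If the claim fails, the class equal to $\kappa_{j'}$ on $M_p$ and to $\kappa_j$ on the remaining cobordism is basic. This class is $\kappa_j+2v$, where $v$ is the orthogonal projection of $\sum n_le_l$ to $H_2(M_p;\Q)$:
\[
    v=\sum_{l\le p}n_le_l\pm\frac{j-j'}{f\cdot f-p}\,f_p .
\]
Basic classes are characteristic, so $v$ must pair integrally with $e_1-e_{p+1}\in H_2(M_{2p+1};\Z)$. This is impossible, since $0<|j-j'|<p-f\cdot f$.

Thus $y_0,\dots,y_d$ are linearly independent in $\cK_p$, a contradiction. We may take $p_i=2p+1$.
\end{proof}

\subsection{Lowering the framings}

\begin{proposition}\label{prop:lower}
There is a link $\delta_1\cup\dots\cup\delta_r\subset\partial N$ bounding disjoint disks in $X\setminus\operatorname{int}N$, with the following property. If the link is framed by these disks, then attaching $(-2)$-framed handles along it to $N$ gives a null manifold.
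\end{proposition}

\begin{proof}
With $p_i$ as in Proposition~\ref{prop:balanced}, take for each $i$ the cable $\gamma_i^{(p_i)}$ and a separate copy of $\gamma_i$. These form an unlink in the boundary of the $i$th 2-handle of $X$, so they bound disjoint $0$-framed disks in that handle. Let $T$ be the result of attaching $(-2)$-framed handles to $N$ along all these curves. Let $T'$ be defined in the same way, but with framing $-p_i$ on the $i$th cable.

By Lemma~\ref{lem:cable}, $T'$ lies in $H(p_1,\dots,p_n)$ and is bounded by a rational homology sphere. The same lemma shows that each basic class of $T'$ extends to a basic class $\kappa$ of $H(p_1,\dots,p_n)$. The class $\alpha_i=\sum_l(c_l-d_i)$ lies in $H_2(T')$. If the $i$th block has $j_i$ high handles, with $j_i=0$ when only one value occurs, then
\begin{equation}\label{eq:residue}
    \kappa(\alpha_i)\equiv p_i+2j_i\pmod{2p_i}.
\end{equation}

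On the other hand, $T'$ embeds in the blow-up of $T$ at $p_i-2$ points on the core of the $i$th cable handle, for each $i$. Suppose that $T$ has a basic class. Varying the signs on the exceptional classes gives basic classes of $T'$ whose values on $\alpha_i$ run through $p_i-1$ consecutive odd numbers, independently for each $i$. By \eqref{eq:residue}, $j_i$ then takes all but one of the residues mod $p_i$. We can therefore arrange that $j_i=(p_i\pm1)/2$ for every $i$. This contradicts Proposition~\ref{prop:balanced}.
\end{proof}

\section{Construction of the knots}

Let $y_0\in\Is(\partial N)$ be the invariant of $N$. The lowered framings will be used through the following observation.

Let $V\subset Y$ be a neighborhood of a framed knot $\delta$. Let $\delta^-$ be the $(-1)$-framed push-off of $\delta$, placed outside $V$ and framed by its isotopy to $\delta$. Let $Y'$ be the result of $(-1)$-surgery on $\delta^-$, and let $G:Y'\to Y$ be the cobordism of (P2). Then:

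\begin{itemize}
\item[$(*)$] An element killed by the $(-2)$-framed handle on $\delta^-$ lies in the image of $G$. The cobordism $G$ is a product over $V$. In $Y'$, the solid torus $V$ lies unknotted in a ball and has framing $+1$.
\end{itemize}

The last statement holds because the $(-1)$-framed longitude of $V$ bounds a disk in $Y'$.

\subsection{Reduction to a single handle}

We use the instanton knot homology $\KHI(Y,K)$ of \cite{KM-sutures}. It is the group $I_+$ of a closed manifold built from the knot complement, so handles attached away from $K$ induce maps, and (P2) and $(*)$ hold for it. The group is $\Is(Y)$ if $K$ bounds a disk, and it is zero if some sphere meets $K$ once. It is multiplicative under connected sum of knots. These identifications come from excision near $K$ and commute with the handle maps \cite{KM-sutures,KM-unknot}.

\begin{lemma}\label{lem:trefoil}
Suppose that $(-1)$-surgery on an unknot in $S^3$, having linking number zero with a second unknot $U$, turns $U$ into a trefoil. Then the handle map on $\KHI$ is zero, for either bundle.
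\end{lemma}

\begin{proof}
The map preserves the Alexander grading, because a Seifert surface avoids the surgery curve. It preserves the mod $2$ grading, because the cobordism has $\chi+\sigma=0$ and its ends have equal Betti numbers. The graded Euler characteristic of $\KHI$ is the Alexander polynomial, up to a universal sign \cite{KM-alex}. The trefoil has polynomial $t-1+t^{-1}$, and its group has rank $3$ \cite{KM-unknot}. So its generator in Alexander grading $0$ has parity opposite to that of the generator for $U$.
\end{proof}

\begin{proposition}\label{prop:one}
There is a knot $\delta\subset\partial N$ bounding a disk in $X\setminus\operatorname{int}N$ such that the handle on $\delta$, with framing $-2$ relative to the disk, kills $y_0$.
\end{proposition}

\begin{proof}
Take the link of Proposition~\ref{prop:lower}. In a neighborhood of each $\delta_i$ form the untwisted Bing double $\epsilon_i\cup\epsilon_i'$. Join each $\epsilon_i'$ by a single band to a small central circle, so as to obtain an unknot $U$ split from the push-offs $\delta_i^-$. Regard $y_0$ as an element of $\KHI(\partial N,U)$. It is killed by attaching $(-2)$-framed handles to all the $\delta_i^-$, whatever the bundle.

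We claim that this remains true as these handles are traded, one at a time, for $(-1)$-framed handles on the $\epsilon_i$. Let $y$ be the image of $y_0$ under the handles currently present whose index is not $i$. Then $y$ is killed by the handle on $\delta_i^-$, so $y=G(y')$ as in $(*)$. The handle on $\epsilon_i$ commutes with $G$, so it suffices to show that it kills $y'$.

In $Y'$, the curve $\epsilon_i$ lies in a ball that meets the knot in a trivial arc. A Bing double and the meridian of its solid torus form the Borromean rings, and the framing $+1$ is produced by $(-1)$-surgery on that meridian. A further $(-1)$-surgery on $\epsilon_i$ therefore ties a trefoil in the arc. The map is zero by Lemma~\ref{lem:trefoil} and multiplicativity. This proves the claim: the handles on all the $\epsilon_i$ together kill $y_0$.

Blowing down the $\epsilon_i$ turns $U$ into a null-homologous knot $J\subset\partial N$. After $0$-framed handles are attached along copies of the $\delta_i$, which can be done inside $X$, the link $U\cup\bigcup\epsilon_i$ becomes trivial. So $J$ bounds a disk in $X\setminus\operatorname{int}N$ inducing its Seifert framing.

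We next remove the marked knot. Let $U'$ be the $(-1)$-framed push-off of $U$, and attach a $(-1)$-framed handle along $U'$ before the handles on the $\epsilon_i$. The link $U\cup U'$ is a Hopf link in a ball. In $S^3$ this handle induces an isomorphism on $\KHI$, because in the third term of its triangle a sphere meets the knot once. It commutes with the 1-handles of $N$, so it takes $y_0$ to a non-zero multiple of $y_0$.

After this surgery, $U$ bounds a disk disjoint from the $\epsilon_i$. The cobordism $W$ formed by the handles on the $\epsilon_i$ then acts on $\KHI$ as it does on $\Is$. Reversing the order of the handles, we conclude that $\Is(W)(y_0)=0$.

The handle on $U'$ followed by $W$ is a block of size $1$ on $J$, blown up $r$ times. The class $c_1$ of this block is the exceptional sphere made by the handle on $U'$. By the blow-up formula, the series of the block on $tc_1$ kills $y_0$, for both bundles. By \eqref{eq:comp}, the series of a block of size $2$ on $t(c_1-c_2)$ also kills $y_0$, for all bundles. Lemma~\ref{lem:cable} now shows that the $(-2)$-framed handle on $J^{(2)}$ kills $y_0$. The cable $\delta=J^{(2)}$ bounds a $0$-framed disk in a neighborhood of the disk for $J$.
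\end{proof}

\subsection{Completing the argument}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Only the second part remains. Let $\delta$ be as in Proposition~\ref{prop:one}, with disk $\Delta$. Identify a neighborhood of the disk with $\Delta\times D^2$, and put $V=\partial\Delta\times D^2\subset\partial N$.

Because $X$ is simply connected, $N$ is isotopic to a standard 1-handlebody in a ball. We may therefore take $B$ to be the union of $N$ and thin neighborhoods of disjoint disks that cancel its 1-handles. These disks meet $\Delta$ transversely, in points $z_1,\dots,z_q$. If there are no such points, as when $N$ has no 1-handles, put $q=1$ and choose any interior point $z_1$. The issue is to use many sheets parallel to $\Delta$ while keeping the number of circles on $\partial B$ bounded. We do so by making the sheets branch at the $z_j$.

Let $p$ be large and prime to $q$. Consider the smooth surface
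\[
    C=\Bigl\{(z,\zeta)\in\Delta\times D^2:\ \zeta^p=\varepsilon\prod_j(z-z_j)\Bigr\},
\]
with $\varepsilon$ small. Choose the orientation of the coordinate $\zeta$ so that $\partial C$ is the $(p,-q)$-cable of $\delta$. The genus of $C$ is $(p-1)(q-1)/2$, and its part over a small neighborhood of each $z_j$ is a single disk. Take two disjoint translates of $C$ in the $D^2$ direction, orient them oppositely, and join them by a band near $V$. The result is a surface $C'$ of genus $(p-1)(q-1)$, bounded by a knot $k$ that is null-homologous in $V$.

Let $F$ be a Seifert surface for $k$ in $V$, pushed into $N$. The closed surface $F\cup C'$ lies in a neighborhood of $\Delta$, so it is null-homologous. It meets $B$ in $F$ and at most $2q$ disks. Join the boundary of each disk to $k$ by a band in $\partial B$, to obtain a knot $K^*\subset\partial B$. Adding these bands on the inside gives a surface $F^*\subset B$ bounded by $K^*$, with $g(F^*)=g(F)$. Adding them on the outside gives a null-homologous surface $\Sigma$, bounded by the mirror image $K$ of $K^*$, with
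\begin{equation}\label{eq:genus}
    g(\Sigma)\le(p-1)(q-1)+2q .
\end{equation}
If there are no 1-handles, then $\Sigma=C'$ is a disk.

Let $k_1\subset S^3$ be the image of $k$ when $V$ is embedded as an unknotted solid torus with framing $+1$, and let $F_1$ be the image of $F$. By $(*)$ we have $y_0=G(y')$, and $G$ commutes with the cobordism that creates $F$. By (P1), the class $\psi(N,F)$ is therefore the image of $y'\otimes\psi(B^4,F_1)$ under the map induced by $G$ with the product annulus on $k$. Composing with the rest of $(B,F^*)$ gives an $\Ring$-linear map that takes $\psi(B^4,F_1)$ to $\psi(B,F^*)$, up to a unit. The same map serves when a torus is added to $F$. Hence
\[
    m(F^*)\ge m(F_1),\qquad m(F^*\#T^2)\ge m(F_1\#T^2).
\]
By \eqref{eq:def}, $\ssharp(K^*)\le\ssharp(k_1)$. Equivalently, $\ssharp(K)\ge\ssharp(\bar k_1)$.

The knot $\bar k_1$ is obtained by one band move from the positive Hopf link with each component replaced by its $(p,q-p)$-cable. This link is the closure of a braid with $2p$ strands and writhe
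\[
    2p^2+2(q-p)(p-1)=2p+2q(p-1).
\]
One more positive crossing turns it into a knot with $2\tilde s\ge2q(p-1)+2$, by \eqref{eq:benn}. That knot is joined to $\bar k_1$ by a cobordism of genus one. So $2\tilde s(\bar k_1)\ge 2q(p-1)$, and $\ssharp(K)\ge2q(p-1)-1$. Together with \eqref{eq:genus}, this gives
\[
    \ssharp(K)-2g(\Sigma)\ge 2p-4q-3 .
\]
The number $q$ does not depend on $p$, so the right-hand side is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
If $b_2^+(X)=0$, the genus bound is the theorem of \cite{KM}. Suppose that $b_2^+(X)>0$, and let $Z$ be the closed manifold obtained by adding a ball. We check that $X$ is null.

The invariants in question are those of $(\mathbb{R}\times T^3)\#Z$. By the blow-up formula we may assume that $w$ is non-zero mod $2$ on $Z$. Since $Z$ is simply connected and $b_2^+(Z)>0$, for a generic metric it then carries no flat or reducible solutions with this Stiefel--Whitney class. There are no reducible solutions on $\mathbb{R}\times T^3$ either. Donaldson's dimension count for connected sums \cite{Don-poly} shows that the cut-down moduli spaces are empty when the neck is long.

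So $X$ is null, and Theorem~\ref{thm:null} supplies the required surfaces in $X\setminus\operatorname{int}B$. This manifold is contained in $Z\setminus\operatorname{int}B\cong X$.
\end{proof}

\end{document}
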